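# Boolean degree one functions on Grassmann schemes: from a tower to dimension nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus and Ihringer conjectured that all Boolean degree one functions (Cameron–Liebler classes) on $J_q(n,k)$ are trivial when $k,n-k\ge2$ and $n\ge5$. For $q\ge7$, this was known only when $n$ exceeds a tower-type function of $q$. We prove it whenever $\max(k,n-k)\ge7$, for every $q$ that is not an odd square. For odd squares $q=p^h$, we prove it whenever $\max(k,n-k)\ge\max(7,p+2)$.

## 1. Introduction

Let $q=p^h$ with $p$ prime, let $V=\mathbb F_q^n$, and let $J_q(n,k)$ be the set of $k$-dimensional subspaces of $V$. Subspaces of dimensions $1,2,3,4$ are called points, lines, planes and solids.

A function $f:J_q(n,k)\to\{0,1\}$ is a *Boolean degree one function* if there are real weights $w(P)$ on the points such that
$$f(K)=\sum_{P\le K}w(P).$$
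For a point $P$ and a hyperplane $H$, put $P^+(K)=\mathbf 1[P\le K]$ and $H^+(K)=\mathbf 1[K\le H]$. We call $f$ *trivial* if $f$ or $1-f$ is one of
$$0,\qquad P^+,\qquad H^+,\qquad P^++H^+\quad(P\not\le H).$$

The classification problem goes back to Cameron and Liebler [3]. There are nontrivial examples on $J_q(4,2)$, such as those of Bruen and Drudge [2]. Filmus and Ihringer [7] conjectured that there are none when $k,n-k\ge2$ and $n\ge5$.

### Previous results

* The conjecture holds for $q\le5$. The case $k=2$ is due to Drudge, Gavrilyuk–Mogilnykh and Gavrilyuk–Matkin, and the general case to Filmus and Ihringer; see [7].
* Ihringer [11] proved it for $n\ge n_0(q)$ using Ramsey theory, and asked for the true threshold. As Filmus notes in his 2026 exposition [6], this proof gives a tower dependence on $q$.
* The structure theorem of Filmus and Ihringer [8] from December 2026 recovers the result for very large $k$ and $n-k$, using the density Hales–Jewett theorem.

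### New results

**Theorem 1.** *Let $q=p^h$, $\min(k,n-k)\ge2$ and $\max(k,n-k)\ge7$. If $q$ is an odd square, assume also that $\max(k,n-k)\ge p+2$. Then every Boolean degree one function on $J_q(n,k)$ is trivial.*

Thus $n\ge9$ suffices for lines, and $n\ge13$ suffices for all $k$, whenever $q$ is a nonsquare or has characteristic at most $5$.

We also identify the obstruction for odd squares.

**Theorem 2.** *Let $n\ge9$. If $J_q(n,2)$ has a nontrivial Boolean degree one function, then $q$ is an odd square, and some set of points of $\mathbb F_q^{n-2}$ meets every line in $\frac{q+1}2$ or $\frac{q+1}2+\sqrt q$ points.*

**Theorem 3.** *Let $q=p^h$ be an odd square and let $d\ge p+2$. No set of points of $\mathbb F_q^d$ has all its line intersection numbers congruent to $\frac{q+1}2$ modulo $\sqrt q$.*

The existence of the two-intersection sets in Theorem 2 is a problem going back to Tallini Scafati [12]. The previous general nonexistence bound was also of Ramsey type [11].

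**What is not proved.** We do not obtain the full conjecture. If $q\ge7$ is not an odd square, then up to duality fourteen cases remain: $2\le k\le n-k\le6$ with $n\ge5$. For odd squares our bound depends on $p$. Removing that dependence is equivalent to bounding the dimension of the sets in Theorem 2 by an absolute constant. Indeed, any such set gives a nontrivial function on lines, with weights $\pm1/(2\sqrt q)$.

### Method

Steps 3 and 5 of Section 5 use a comparison like that of Filmus and Lindzey [9]. They evaluate a degree one expansion at two adjacent objects, one inside a family and one outside, and subtract. Almost everything cancels, leaving an exact local equation. They then use the intersecting property to turn one large restriction into exact structure.

Our families need not be intersecting. We work with a linear and a quadratic local equation (Section 2). Together the two equations show that if $f$ is nontrivial, it is constant on any hyperplane where its density is unusual (Section 4). This forces the weights to be almost two-valued. Comparing lines inside and outside the family then gives divisibility conditions that force $q$ to be an odd square (Section 5).

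Second-moment counts and parameters of subspaces have been used for this problem before, for example in [5, 10].

Apart from Stickelberger's theorem, stated in Section 6, we use two results without proof.

* **(A)** For $q\le5$ and $n\ge5$, all Boolean degree one functions on $J_q(n,2)$ are trivial; see [7].
* **(B)** Let $a,b\ge2$. If all Boolean degree one functions on $J_q(a+b,a)$ are trivial, then the same holds on $J_q(a'+b',a')$ and $J_q(a'+b',b')$ for all $a'\ge a$ and $b'\ge b$; see [7] and [6, Section 4].

**Proof of Theorem 1 from Theorems 2 and 3.** Put $b=\max(k,n-k)$. Theorems 2 and 3 show that all Boolean degree one functions on $J_q(b+2,2)$ are trivial. Apply (B). ∎

By (A), it suffices to prove Theorem 2 for $q\ge7$. **In Sections 2–5, we assume $q\ge7$ and $n\ge9$, and $f$ is a Boolean degree one function on $J_q(n,2)$ with weights $w$.**

## 2. Local equations

For $j\in\mathbb Z$, write $[j]=(q^j-1)/(q-1)$. In particular, $[-1]=-1/q$ and $[-2]=-(q+1)/q^2$. We often use the following observation.

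> **Avoidance.** Let $S$ be a $j$-dimensional subspace of an $N$-dimensional space, and let $E$ be a set of fewer than $[N-j]$ points. Then some $(j+1)$-space through $S$ contains no point of $E$ outside $S$.

Call a function on all subspaces of $V$ *additive* if it is a real linear combination of the constant function and the functions $S\mapsto\mathbf 1[P\le S]$. If $\varphi$ is additive and $A$ has codimension $j\ge1$ in $C$, then
$$\sum_B\varphi(B)=[j-1]\varphi(C)+q^{j-1}\varphi(A),\tag{1}$$
where $B$ runs over the hyperplanes of $C$ containing $A$. This is immediate for each of the spanning functions. For $j=2$ it is the *pencil equation*
$$\sum_{A<B<C}\varphi(B)=\varphi(C)+q\varphi(A).\tag{2}$$

Define
$$x(S)=\sum_{P\le S}w(P),\qquad y(S)=q\sum_{P\le S}\bigl(w(P)-w(P)^2\bigr),\qquad m(S)=[\dim S-2].$$
All three are additive. For $m$, this holds because $S$ has $q^2m(S)+q+1$ points.

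For $P\le S$, let $\deg_S(P)$ count the lines $L$ with $P\le L\le S$ and $f(L)=1$. Summing weights over the lines of $S$ through $P$ gives
$$\deg_S(P)=q\,m(S)w(P)+x(S).\tag{3}$$
Taking $S$ to be a plane shows that
$$q\bigl(w(P)-w(P')\bigr)\in\mathbb Z\quad\text{for all points }P,P'.\tag{4}$$
Equation (3) also shows that if $f$ is constant on the lines of $S$ and $\dim S\ge3$, then $w$ is constant on $S$. In particular, if $f=0$ on $S$, then $w=0$ on $S$.

If $r=\dim S\ge2$, then
$$\sum_{L\le S}f(L)=[r-1]x(S),\qquad 
\sum_{L\le S}f(L)^2=x(S)^2+([r-1]-1)\sum_{P\le S}w(P)^2.$$
These sums are equal, so
$$x(S)\bigl(x(S)-1\bigr)=m(S)y(S).\tag{5}$$
Equation (5) holds directly for $r=0,1$ as well.

For real $\tau$, define the additive functions
$$c_\tau=x-\tfrac12-\tau m,\qquad F_\tau=y-(2x-1)\tau+m\tau^2.$$
Then (5) becomes
$$c_\tau^2=\tfrac14+mF_\tau.\tag{6}$$
On lines, $c_\tau=f-\frac12$. On the zero subspace,
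$$F_\tau(0)=\tau-\frac{q+1}{q^2}\tau^2\le\frac{q^2}{4(q+1)}.\tag{7}$$

For $\dim S\ge3$, put $\tau_S=(x(S)-\frac12)/m(S)$. This is roughly $q$ times the density of $f$ in $S$. We have
$$c_\tau(S)=m(S)(\tau_S-\tau),\qquad F_\tau(S)=m(S)(\tau_S-\tau)^2-\frac1{4m(S)}.\tag{8}$$
Replacing $f$ by $1-f$ replaces every $\tau_S$ by $q^2/(q+1)-\tau_S$.

**Lemma 4.** *Let $\dim C=r\ge6$, and write $z_S=\tau_S-\tau_C$. Put*
$$\rho=\frac{[r-3]}{q[r-4]},\qquad
\gamma=\frac1{4[r-3]}\left(\frac1{[r-2]}+\frac q{[r-4]}-\frac{q+1}{[r-3]}\right).$$
*Then $1<\rho<3/2$, $\gamma>0$, and the following hold.*

*(a) If $A$ has codimension two in $C$, then, summing over $A<B<C$,*
$$z_A=\rho\sum_Bz_B,\qquad \rho\Bigl(\sum_Bz_B\Bigr)^2-\sum_Bz_B^2=\gamma.$$

*(b) For such $A<B<C$, we have $|z_A|>|z_B|$.*

*(c) Summing over all hyperplanes $B$ of $C$, we have $[r-3]\sum_Bz_B^2\le q^r/4$.*

*Proof.* The bounds on $\rho$ follow from $[r-3]=q[r-4]+1$. Since $(q+1)[r-3]=[r-2]+q[r-4]$, strict convexity of $u\mapsto1/u$ gives $\gamma>0$.

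For (a), apply (2) to $c_{\tau_C}$ and $F_{\tau_C}$, and use (8). It follows that $z_A^2=\rho(\gamma+\sum_Bz_B^2)$, which gives (b).

For (c), apply (1) to $F_{\tau_C}$ with $A=0$. Using (7), (8) and $F_{\tau_C}(C)<0$, we get
$$[r-3]\sum_Bz_B^2\le\frac{q^{r+1}}{4(q+1)}+\frac{[r]}{4[r-3]}\le\frac{q^r}4.$$
The last step uses $[r]/[r-3]\le q^3+1\le q^r/(q+1)$. ∎

## 3. Three criteria for triviality

**Lemma 5.**

*(a) If fewer than $[n-1]$ points have nonzero weight, then $f=0$ or $f=P^+$ for some point $P$.*

*(b) Let $Z$ be the zero subspace or a hyperplane on which $f$ is constant. If $w$ is constant outside $Z$, apart from a set $E$ of fewer than $[n-1]$ points, then $f$ is trivial.*

*(c) If $f$ vanishes on two distinct hyperplanes, then $f=0$ or $f=P^+$ for some point $P$.*

*Proof.* (a) By avoidance, every point of nonzero weight lies on a line with no other such point. Its weight is therefore $1$. Two such points would span a line with $f\ge2$.

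(b) Choose a point outside $Z$ and $E$, and a line $L$ through it that misses $E$. After complementing, assume $f(L)=0$. If $Z$ is a hyperplane on which $f=1$, put $f'=f-Z^+$. Otherwise put $f'=f$.

The function $f'$ is Boolean of degree one. Its weights vanish on $Z$ and are constant outside $Z\cup E$, because $Z^+$ has constant weight $-1/(q^2+q)$ outside $Z$. As $f'(L)=0$, this constant is zero. By (a), $f'=0$ or $f'=P^+$ with $P\not\le Z$. So $f$ is trivial.

(c) The weights vanish on both hyperplanes. Put $X=x(V)=\sum_Lf(L)/[n-1]\ge0$, and let $H$ run over the other $q-1$ hyperplanes through their intersection. By (2), $\sum_Hx(H)=X$ and $\sum_Hy(H)=y(V)$. Cauchy–Schwarz and (5) give
$$\frac{X^2}{q-1}-X\le\sum_Hx(H)(x(H)-1)=\frac{[n-3]}{[n-2]}X(X-1)\le\frac{X^2}q.$$
Hence $X\le q(q-1)$.

By (4), every $qw(P)$ is an integer. By (3), $qw(P)\ge-X/[n-2]>-1$. So these integers are nonnegative, and their sum is $qX<[n-1]$. Apply (a). ∎

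## 4. Hyperplanes of unusual density

We first show that the quadratic equation in Lemma 4(a) has no nonconstant solution of one sign on a projective plane.

**Lemma 6.** *Let $\rho>1$ and $\gamma>0$. Let $z$ be a nonnegative function on the points of a projective plane of order $q$. Suppose that every line $\ell$ satisfies*
$$\rho\Bigl(\sum_{P\in\ell}z(P)\Bigr)^2-\sum_{P\in\ell}z(P)^2=\gamma.$$
*Then $z$ is constant, and its value is determined by $q,\rho,\gamma$.*

*Proof.* The left side is
$$\Psi(z_0,\dots,z_q)=(\rho-1)\sum_i z_i^2+2\rho\sum_{i<j}z_iz_j.$$
On nonnegative inputs, $\Psi$ is strictly increasing in every variable.

Let $P_0$ maximize $z$, and let $M$ be the maximum of $z$ on the remaining points. A line through $P_0$ and another point of value $M$ gives $\gamma\ge2\rho M^2$. Hence $M':=\sqrt{\gamma/\rho}>M$.

Choose a uniformly random line not through $P_0$. Its intersections with the $q+1$ lines through $P_0$ are pairwise independent, and each is uniform on the $q$ available points. Let $X_0,\dots,X_q$ be their $z$-values, and put $X=\sum_iX_i$. Then
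$$\rho X^2=\gamma+\sum_iX_i^2,\qquad X\ge M',\qquad X_i\le M.$$
If $Y'$ is an independent copy of a random variable $Y$, then
$$\operatorname{Cov}(Y,Y^2)=\tfrac12\mathbb E\bigl[(Y-Y')^2(Y+Y')\bigr].$$
Together with pairwise independence, this gives
$$2\rho M'\operatorname{Var}X\le\rho\operatorname{Cov}(X,X^2)
=\sum_i\operatorname{Cov}(X_i,X_i^2)\le2M\sum_i\operatorname{Var}X_i=2M\operatorname{Var}X.$$
So all these variances vanish. Thus $z$ takes a single value $a_i$ on the $i$th line through $P_0$, apart from $P_0$ itself.

Since $\Psi(z(P_0),a_i,\dots,a_i)=\gamma$, monotonicity shows that all $a_i$ equal one number $a$. A line missing $P_0$ gives $\Psi(a,\dots,a)=\gamma$. This determines $a$ and forces $z(P_0)=a$. ∎

For a hyperplane $H$ of $V$, put
$$\nu(H)=[n-3](\tau_H-\tau_V)^2.$$

**Lemma 7.** *Let $T$ be a hyperplane with $\nu(T)\ge q^4/16$ and $\tau_T<\tau_V$. Then the restriction of $f$ to $T$ is $0$, or is $W^+$ for a hyperplane $W$ of $T$. In the second case, $\tau_W>\tau_T+q-1$.*

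*Proof.* Put $\delta=\tau_V-\tau_T>0$. For each hyperplane $W$ of $T$, put $z_W=\tau_W-\tau_T$. Lemma 4(b), applied in $V$, gives $|z_W-\delta|>\delta$. Hence
$$z_W<0\quad\text{or}\quad z_W>2\delta.$$
Let $R$ be the set of $W$ of the second kind. Lemma 4(c), applied in $T$, gives
$$|R|<\frac{q^{n-1}}{16\delta^2[n-4]}\le\frac{q^{n-5}[n-3]}{[n-4]}\le[n-3].$$

View the hyperplanes of $T$ as the points of the $(n-1)$-dimensional dual space $T^*$. By avoidance, applied twice, every $W\notin R$ lies in a plane of $T^*$ that misses $R$. By Lemma 4(a), we may apply Lemma 6 to $-z$ on this plane. So $z_W$ equals the unique negative constant solution of the quadratic equation.

That equation does not depend on $f$, so we can find this solution by considering the zero function. It is $\frac1{2m(T)}-\frac1{2m(W)}$. Consequently,
$$\frac{x(W)}{m(W)}=\frac{x(T)}{m(T)}=:a\qquad(W\notin R).$$

Put $u=x-am$. By (6), $u(u-1)=mF_a$. Thus both $u$ and $F_a$ vanish at $T$ and at every $W\notin R$.

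Now let $W\in R$. By avoidance in $T^*$, some hyperplane $U$ of $W$ lies in no other member of $R$. In the pencil equation for $U<T$, all other terms vanish, leaving
$$u(W)=qu(U),\qquad F_a(W)=qF_a(U).$$
Therefore
$$[n-5]\,u(U)\bigl(qu(U)-1\bigr)=[n-4]\,u(U)\bigl(u(U)-1\bigr).$$
This gives $u(U)\in\{0,q^{n-5}\}$. So $u(W)\in\{0,q^{n-4}\}$ for every hyperplane $W$ of $T$.

For a line $L\le T$, equation (1) now gives
$$f(L)=u(L)=\#\{W: L\le W,\ u(W)=q^{n-4}\}.$$
Any two hyperplanes of $T$ share a line, so at most one has $u(W)\ne0$. If there is one, then
$$\tau_W=a+\frac{q^{n-4}-1/2}{[n-4]}>a+q-1>\tau_T+q-1.\qquad∎$$

**Proposition 8.** *If $f$ is nontrivial, then it is constant on at most one hyperplane. Every hyperplane $H$ on which $f$ is not constant has $\nu(H)<q^4/16$.*

*Proof.* If $f$ is constant on two hyperplanes, the constants agree, since the hyperplanes share a line. The first assertion then follows from Lemma 5(c).

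Suppose that $\nu(T)\ge q^4/16$ and $f$ is not constant on $T$. After complementing, assume $\tau_T<\tau_V$. By Lemma 7, $f|_T=W^+$ with $\tau_W>\tau_T+q-1$. Lemma 4(a), applied in $V$, gives
$$\sum_{\substack{W<H<V\\H\ne T}}(\tau_H-\tau_V)
=\frac{\tau_W-\tau_V}{\rho}+\tau_V-\tau_T
\ge\frac{\tau_W-\tau_T}{\rho}>\frac q2.$$
So one of these $q$ hyperplanes $H$ has $\tau_H-\tau_V>1/2$, and hence $\nu(H)\ge q^4/16$.

By Lemma 7 applied to $1-f$, the restriction of $1-f$ to $H$ is $0$ or $(W')^+$. The second option is impossible, because $W\cap W'$ contains a line and $f=1$ on $W$. Thus $f=1$ on $H$.

The Boolean degree one function $f-H^+$ now vanishes on both $H$ and $T$. By Lemma 5(c), it equals $0$ or $P^+$, with $P\not\le H$. So $f$ is trivial, a contradiction. ∎

## 5. Proof of Theorem 2

Assume that $f$ is nontrivial. Let $Z$ be the hyperplane on which $f$ is constant, if there is one, and let $Z=0$ otherwise. Let $\Omega$ be the set of points outside $Z$. Put
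$$b(P)=q\,c_{\tau_V}(P)=qw(P)+\tau_V-\frac q2
=\frac{\deg_V(P)-[n-1]/2}{[n-2]}.\tag{9}$$
By (4), all values of $b$ lie in one coset of $\mathbb Z$.

### Step 1. The function $b^2$ is almost constant on $\Omega$

We claim that some $\lambda\ge q/(2\sqrt{q+1})$ satisfies
$$\sum_{P\in\Omega}\bigl(b(P)^2-\lambda^2\bigr)^2\le\frac{q^8}{64}.\tag{10}$$

Write $F=F_{\tau_V}$. By (6), (1) and (8), there is a constant $K$ such that
$$b(P)^2=\frac{q^2}4-qF(P)=K-q^{3-n}\sum_{H\ge P}\nu(H),$$
where $H$ runs over hyperplanes. Let $\nu'$ agree with $\nu$, except that $\nu'(Z)=0$ if $Z$ is a hyperplane. Define
$$Y(P)=K-q^{3-n}\sum_{H\ge P}\nu'(H).$$
Then $Y\ge b^2$, with equality on $\Omega$. Choose $\lambda\ge0$ so that $\lambda^2$ is the mean of $Y$ over all points.

The point–hyperplane incidence matrix $N$ satisfies $N^{\mathsf T}N=q^{n-2}I+[n-2]J$, where $J$ is the all-ones matrix. So $N$ multiplies the squared norm of a mean-zero vector by $q^{n-2}$. By Proposition 8 and Lemma 4(c),
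$$\sum_P(Y(P)-\lambda^2)^2\le q^{4-n}\sum_H\nu'(H)^2
\le q^{4-n}\cdot\frac{q^4}{16}\cdot\frac{q^n}4=\frac{q^8}{64}.$$

Additivity gives $\sum_PF(P)=F(V)+([n]-1)F(0)$, and $F(V)<0$. By (7), the mean of $F$ over points is at most $q^2/(4(q+1))$. Hence
$$\lambda^2\ge\frac{q^2}4-\frac{q^3}{4(q+1)}=\frac{q^2}{4(q+1)},$$
as claimed.

### Step 2. Two typical values

Let $b_+$ and $b_-$ be elements of the coset nearest to $\lambda$ and $-\lambda$, respectively. Put
$$\Omega_\pm=\{P\in\Omega:b(P)=b_\pm\},\qquad E=\Omega\setminus(\Omega_+\cup\Omega_-).$$
Call a subspace *clean* if it is not contained in $Z$ and contains no point of $E$.

Since $q\ge7$, we have $\lambda^2\ge7q/32$ and $\lambda>1.23$. Therefore $(\lambda-\frac14)^2\ge(0.79\lambda)^2>q/8$.

Every $P\in E$ has $\bigl||b(P)|-\lambda\bigr|\ge\frac12$, so $|b(P)^2-\lambda^2|\ge\lambda-\frac14$. By (10),
$$|E|\le\frac{q^8}{64(\lambda-1/4)^2}\le\frac{q^7}8\le\frac{[n-1]}8.\tag{11}$$
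Lemma 5(b) gives $|\Omega_\pm|+|E|\ge[n-1]$ for each sign. Hence
$$|\Omega_+|,\ |\Omega_-|\ge\tfrac78q^7.\tag{12}$$

Put $t=b_+-b_-$ and $\varepsilon=(b_++b_-)/2$. Then $|\varepsilon|\le\frac12$, and $t$ is an integer with $t\ge2\lambda-1>1$.

### Step 3. Comparing a line inside the family with a line outside

We first show that $f$ takes both values on clean lines. Suppose otherwise. By (11), at least $7/8$ of the lines through any $P\in\Omega_+$ have the same value. By (9), $|b_+|>3q/8$. So $\lambda-\frac14\ge q/4$, and the first bound in (11) improves to
$$|E|\le q^6/4<[n-2].$$

By avoidance, every $P\in\Omega_+\cup\Omega_-$ now lies in a clean plane $\pi$. All lines of $\pi$ are clean, except $\pi\cap Z$ when $Z$ is a hyperplane. So neither $\deg_\pi(P)$ nor $x(\pi)=\sum_{L\le\pi}f(L)/(q+1)$ depends on $P$ or $\pi$. By (3), $w$ is constant on $\Omega_+\cup\Omega_-$. This contradicts (12) and $b_+\ne b_-$.

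Choose clean lines $L_1,L_0$ with $f(L_i)=i$. Subtracting their expansions gives
$$q=\sum_{P\le L_1}b(P)-\sum_{P\le L_0}b(P).$$
Any contributions from $Z$ cancel, and all other terms are $b_+$ or $b_-$. Therefore
$$t\mid q.$$
Every $P\in E$ lies on a line with no other point of $E$. Comparing this line with $L_0$ shows that $t\mid b(P)-b_+$. We may thus write
$$b(P)=\varepsilon+\tfrac t2s(P),\qquad s(P)\text{ an odd integer},\qquad P\in\Omega.\tag{13}$$

Next we show that
$$t^2\ge q/2\qquad\text{and}\qquad t\le q/2.\tag{14}$$
For $q\ge16$, the first inequality follows from $t\ge q/\sqrt{q+1}-1$. For $q\in\{7,8,9,11,13\}$, it follows from $t\mid q$ and $t\ge2$.

If the second inequality fails, then $t=q$. By (9), any $P\in\Omega_+$ and $Q\in\Omega_-$ then satisfy $\deg_V(P)-\deg_V(Q)=[n-1]-1$. So $P$ lies on at most one line with $f=0$, and $Q$ lies on at most one line with $f=1$. Counting pairs $(P,Q)$ by the value of $f$ on their span gives
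$$|\Omega_+||\Omega_-|\le q|\Omega_+|+q|\Omega_-|,$$
contrary to (12).

### Step 4. An exact identity

Put
$$v=t^2/q,\qquad c^*=c_{\tau_V-\varepsilon},\qquad F^*=F_{\tau_V-\varepsilon}.$$
The number $v$ is a power of $p$ with integer exponent, and $v\ge\frac12$. So $2v\in\mathbb Z$.

Define the additive function
$$g(S)=\sum_{P\in\Omega,\ P\le S}\frac{s(P)^2-1}4.$$
Each summand is an integer. It is zero on $\Omega_\pm$ and at least $2$ on $E$.

We need two estimates. First, $b_+^2-b_-^2=2t\varepsilon$, so
$$(b_+^2-\lambda^2)^2+(b_-^2-\lambda^2)^2\ge2t^2\varepsilon^2.$$
By (10), (12) and (14),
$$\varepsilon^2\le\frac q{112t^2}\le\frac1{56}.\tag{15}$$

Second, let $P\in E$ and $s=|s(P)|\ge3$. Then $|b(P)|\ge(ts-1)/2$ and $\lambda\le(t+1)/2$. Since $t\ge2$,
$$b(P)^2-\lambda^2\ge\left(\frac{t(s-1)}2-1\right)\frac{t(s+1)}2\ge\frac{t^2g(P)}2.$$
Using $g(P)^2\ge2g(P)$ in (10), we obtain $g(V)\le q^8/(32t^4)$. Hence
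$$4v\,g(V)\le q^6/4.\tag{16}$$

For $P\in\Omega$, equation (13) says that $2qc^*(P)=ts(P)$. By (6), $4F^*(P)=q-vs(P)^2$. So the additive function
$$\varphi=4F^*+4vg-(q-v)$$
vanishes at every point of $\Omega$. It is also constant on the points of $Z$.

For an $r$-space $S$, additivity gives $\varphi(S)=\sum_{P\le S}\varphi(P)-q[r-1]\varphi(0)$. If $Z$ is a hyperplane and $S\not\le Z$, then $S$ has exactly $[r-1]$ points in $Z$. For either choice of $Z$, there is therefore a constant $\Theta$ such that
$$4F^*(S)=q-v+[r-1]\Theta-4v\,g(S)\qquad(S\not\le Z).\tag{17}$$

We show that $\Theta=0$. By (8), $4F^*(V)=4[n-2]\varepsilon^2-1/[n-2]$. Taking $S=V$ in (17), and using (15) and (16), gives
$$[n-1]|\Theta|\le\frac{[n-2]}{14}+\frac{q^6}4+q+1\le\frac{[n-2]}3.$$
Thus $(q+1)|\Theta|<\frac12$.

On the other hand, let $\pi$ be a plane through a point $P\in\Omega$. The pencil equation gives
$$\sum_{P<L<\pi}(2f(L)-1)=2c^*(\pi)+ts(P).\tag{18}$$
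So $2c^*(\pi)$ is an integer. By (6) and (17),
$$(2c^*(\pi))^2=q+1-v+(q+1)\Theta-4v\,g(\pi).\tag{19}$$
It follows that $(q+1)\Theta\in\frac12\mathbb Z$. Hence $\Theta=0$.

Now (17) at $V$ gives $4vg(V)\le q-v+1/[n-2]<q$. Since $g(V)\ge2|E|$ and $v\ge\frac12$,
$$|E|<q/4.\tag{20}$$

### Step 5. Comparing two adjacent lines

Fix $P\in\Omega_+$. It lies in $[n-1]$ hyperplanes, and each point of $E$ lies in $[n-2]$ of these. By (20), some hyperplane $H$ through $P$ misses $E$. Every subspace between $P$ and $H$ is clean.

By (19), each plane $\pi$ between $P$ and $H$ has $2c^*(\pi)=\pm\kappa$, where
$$\kappa=\sqrt{q+1-v}$$
is a positive integer. In particular, $v$ is an integer.

For such a plane, the sum in (18) equals $t\pm\kappa$. Its absolute value is at most $q/2+\sqrt{q+1}<q+1$. So the plane contains lines $L_1,L_0$ through $P$ with $f(L_i)=i$.

Choose a solid $S\le H$ containing both lines. Subtracting the pencil equations for $L_1<S$ and $L_0<S$ cancels $c^*(S)$ and gives
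$$\sum_{L_1<\pi<S}2c^*(\pi)-\sum_{L_0<\pi<S}2c^*(\pi)=2q.$$
Each sum has $q+1$ terms equal to $\pm\kappa$, so their difference is a multiple of $2\kappa$. Thus $\kappa\mid q$.

If $v>1$, then $p\mid v$, so $\kappa^2\equiv1\pmod p$. This forces $\kappa=1$, and hence $v=q$ and $t=q$, contrary to (14). Therefore $v=1$ and
$$t=\kappa=\sqrt q.$$

By (18), for every plane $\pi$ between $P$ and $H$, the number of lines $P<L<\pi$ with $f(L)=1$ is $\frac{q+1}2$ or $\frac{q+1}2+\sqrt q$. In particular, $q$ is an odd square. The lines $L$ with $P<L\le H$ and $f(L)=1$ form the required set of points in $H/P\cong\mathbb F_q^{n-2}$. ∎

## 6. Proof of Theorem 3

Suppose that such a set exists. Let $s$ be $1$ on the set and $-1$ on the other points. Every line sum of $s$ is divisible by $\sqrt q$, while $\sum_Ps(P)^2=[d]\equiv1\pmod p$. This contradicts the following proposition.

**Proposition 9.** *Let $q=p^h$ with $p$ odd and $h$ even, and let $d\ge p+2$. Let $s$ be an integer-valued function on the points of $\mathbb F_q^d$ whose line sums are all divisible by $p^{h/2}$. Then $p\mid\sum_Ps(P)^2$.*

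We use the types of monomials from Bardoe and Sin [1]. The Claim below is closely related to the Smith normal form computation of Chandler, Sin and Xiang [4]. We prove it directly from the following classical result.

> **Stickelberger's theorem.** Let $\omega$ be the $p$-adic Teichmüller character of $\mathbb F_q^*$, and let $\psi$ be a nontrivial additive character of $\mathbb F_q$. For $0<\beta<q-1$, the Gauss sum $G(\beta)=\sum_{a\ne0}\omega(a)^\beta\psi(a)$ has valuation $h-\operatorname{ds}(\beta)/(p-1)$. Here $\operatorname{ds}$ is the base-$p$ digit sum, and $p$ has valuation $1$.

*Proof of Proposition 9.* Regard $s$ as a function on vectors, with $s(0)=0$. Write its reduction modulo $p$ as a polynomial $\sum_\alpha s_\alpha X^\alpha$ over $\mathbb F_q$, with $0\le\alpha_i\le q-1$. The function vanishes at $0$ and is invariant under nonzero scalars. So $s_\alpha\ne0$ implies that $\sum_i\alpha_i$ is a positive multiple of $q-1$.

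For such an $\alpha$, let $\ell_j(\alpha)$ be the sum of the $j$th base-$p$ digits of $\alpha_1,\dots,\alpha_d$, with $j$ read modulo $h$. Put
$$e_j(\alpha)=\frac1{q-1}\sum_{i=0}^{h-1}\ell_{j+i}(\alpha)p^i.$$
Then
$$pe_{j+1}(\alpha)-e_j(\alpha)=\ell_j(\alpha)\ge0.\tag{21}$$
Since $e_0(\alpha)$ is an integer, all $e_j(\alpha)$ are positive integers.

**Claim.** *If $s_\alpha\ne0$, then $e_j(\alpha)=1$ for at least $h/2$ indices $j$.*

*Splitting the exponents.* Break each $\alpha_i$ into tokens of value $p^j$ according to its digits. We group tokens into bundles, where a bundle of class $j$ has total value congruent to $p^j$ modulo $q-1$. Initially each token is a bundle. With $e_j=e_j(\alpha)$, there are $pe_{j+1}-e_j$ bundles of class $j$.

While $\max_je_j\ge3$, choose $j$ attaining the maximum. There are $pe_j-e_{j-1}\ge p$ bundles of class $j-1$. Merge $p$ of them into one bundle of class $j$, and decrease $e_j$ by one. This preserves the formula for the number of bundles in every class.

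The process ends at $e'_j=\min(e_j(\alpha),2)$. Each class then has at most $2p-1$ bundles. The total number of bundles is $(p-1)\sum_je'_j$, which lies between $M$ and $2M$, where $M=(p-1)h\ge4$.

Deal the bundles cyclically into three piles, one class after another. Each pile receives at most $\lceil(2p-1)/3\rceil\le p-1$ bundles of each class. In total, it receives at least one and fewer than $M$.

Let $\beta_k$ be the integer whose $j$th digit counts the class-$j$ bundles in pile $k$. Then
$$0<\beta_k<q-1,\qquad \sum_{k=1}^3\operatorname{ds}(\beta_k)=(p-1)\sum_je'_j.\tag{22}$$
Let $\alpha_{ik}$ be the total value of the tokens from $\alpha_i$ in pile $k$. The addition $\alpha_i=\alpha_{i1}+\alpha_{i2}+\alpha_{i3}$ has no carries, and $\sum_i\alpha_{ik}\equiv\beta_k\pmod{q-1}$. In particular, $q-1$ divides $\beta_1+\beta_2+\beta_3$.

*Passing to a plane.* For a $d\times3$ matrix $A$ over $\mathbb F_q$, define
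$$\Phi(A)=\sum_{y\in(\mathbb F_q^*)^3}s(Ay)\,y_1^{-\beta_1}y_2^{-\beta_2}y_3^{-\beta_3}\in\mathbb F_q.$$
Expanding $s$ expresses $\Phi$ as a polynomial of degree at most $q-1$ in each entry of $A$. The coefficient of $\prod_{i,k}A_{ik}^{\alpha_{ik}}$ is
$$-s_\alpha\prod_i\binom{\alpha_i}{\alpha_{i1},\alpha_{i2},\alpha_{i3}},$$
which is nonzero because there are no carries. So we can fix $A$ with $\Phi(A)\ne0$.

The integer-valued function $u(y)=s(Ay)$ on the points of $\mathbb F_q^3$ again has all line sums divisible by $p^{h/2}$. This holds even if $A$ is not injective: a line mapped onto a point $P$ has sum $qs(P)$, and a line mapped to zero has sum $0$.

*Taking valuations.* Put $\chi(y)=\prod_k\omega(y_k)^{\beta_k}$ and $\bar\chi(y)=\prod_k\omega(y_k)^{-\beta_k}$, with both equal to zero if a coordinate of $y$ vanishes. Expanding the condition $\xi\cdot y=0$ in additive characters gives
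$$\sum_{\xi:\,\xi\cdot y=0}\chi(\xi)=\frac{q-1}q\,G(\beta_1)G(\beta_2)G(\beta_3)\,\bar\chi(y).$$
Multiply by $u(y)$ and sum over $y\in\mathbb F_q^3$. The left side becomes a combination of line sums of $u$ with $p$-adically integral coefficients, so it has valuation at least $h/2$. On the right, $\sum_yu(y)\bar\chi(y)$ reduces to $\Phi(A)$ and is therefore a unit. Stickelberger's theorem and (22) give
$$\frac h2\le2h-\sum_je'_j=\#\{j:e_j(\alpha)=1\}.$$
This proves the Claim.

Now suppose that $p\nmid\sum_Ps(P)^2$. Then $\sum_{X\in\mathbb F_q^d}s(X)^2\ne0$ in $\mathbb F_q$. So there are $\alpha,\alpha'$ with $s_\alpha s_{\alpha'}\ne0$ and
$$\alpha_i+\alpha'_i\in\{q-1,\,2(q-1)\}\qquad\text{for all }i.$$
In the first case the digits of $\alpha_i$ and $\alpha_i'$ are complementary. In the second case all their digits equal $p-1$. Hence there is an integer $D\ge d$ such that $\ell_j(\alpha)+\ell_j(\alpha')=D(p-1)$ for all $j$. It follows that
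$$e_j(\alpha)+e_j(\alpha')=D\qquad\text{for all }j.$$

Since $D\ge3$, the sets $\{j:e_j(\alpha)=1\}$ and $\{j:e_j(\alpha')=1\}$ are disjoint. By the Claim, they are nonempty and partition $\mathbb Z/h\mathbb Z$. Some $j$ therefore has $e_j(\alpha)=D-1$ and $e_{j+1}(\alpha)=1$. Equation (21) gives $D\le p+1$, contradicting $D\ge d\ge p+2$. ∎
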